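\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\N}{\mathrm N}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Scattered linear sets attached to MRD-codes of prime size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge5$ be prime and let $q$ be large. We prove that every $\F_q$-linear MRD-code of $n\times n$ matrices with minimum distance $3\le d\le n-1$ canonically determines an $\F_{q^n}$-linear MRD-code with the same parameters. For $d=n-1$ this attaches a maximum scattered linear set of $\PG(1,q^n)$ to every such code, which is a converse to Sheekey's construction. We deduce that these codes have solvable groups of linear automorphisms, and that those with many automorphisms are of three types. We construct MRD-codes of the third type for all these distances. We also show that a field with an extension of degree $n$ need not have any MRD-code of size $n$ with $3\le d\le n-1$.
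\end{abstract}

\maketitle

\section{Introduction}

Let $F=\F_{q^n}$ and let $\N$ be the norm of $F$ over $\F_q$. We identify the $\F_q$-linear maps of $F$ with the $q$-polynomials $f(x)=\sum_{i\in\Z/n}a_ix^{q^i}$. An $\F_q$-subspace $U$ of $F^2$ of dimension $n$ is \emph{maximum scattered} if any two $\F_q$-independent vectors of $U$ are $F$-independent. The points spanned by the vectors of $U$ then form a \emph{maximum scattered linear set} of $\PG(1,q^n)$. The polynomial $f$ is \emph{scattered} if $\{(x,f(x))\colon x\in F\}$ is maximum scattered.

An $\F_q$-space $\C$ of $q$-polynomials of dimension $kn$ is an \emph{MRD-code} with parameters $(n,n,q;n-k+1)$ if no nonzero element of $\C$ vanishes on a $k$-dimensional subspace \cite{Del}. It is \emph{$F$-linear} if $\alpha f\in\C$ for all $\alpha\in F$ and $f\in\C$. Two codes are \emph{equivalent} if one is obtained from the other by composing on both sides with invertible $q$-polynomials, applying a field automorphism, and possibly passing to adjoints. We let $\Aut(\C)$ be the group of pairs $(A,B)$ of invertible $q$-polynomials with $A\circ\C\circ B=\C$.

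Sheekey \cite{Sh} observed that a scattered $f$ gives an MRD-code $\C_f=\{ax+bf(x)\colon a,b\in F\}$ with $k=2$. This is a main reason for the search for scattered polynomials. Besides the classical examples \cite{BL,LP}, there are families for even $n$, among them the one of Bartoli, Zanella and Zullo \cite{BZZ} for $n=6$ and its generalizations; see \cite{GGLT}. Maximum scattered linear sets are classified for $n\le5$ \cite{CZ,LLZ,LoPe}.

To our knowledge, the passage back from a code to a linear set has been available only for codes equivalent to $F$-linear ones \cite[Section 6]{CMPZ}. Other MRD-codes exist. Examples are most of the \emph{generalized twisted Gabidulin codes} \cite{Sh,LTZ}
\[
\{a_0x+a_1x^{q^s}+\dots+a_{k-1}x^{q^{s(k-1)}}+\eta a_0^{q^h}x^{q^{sk}}\colon a_i\in F\},
\]
where $\gcd(s,n)=1$ and $\N(\eta)\ne(-1)^{nk}$, and the codes of \cite{TZ} for $n$ even. For $k=1$, that is for semifields, Menichetti \cite{Me} asserted a classification when $n$ is prime and $q$ is large. Nagy and Zhou \cite{NaZ} have recently disproved it.

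In this paper we treat arbitrary $\F_q$-linear MRD-codes under the hypothesis
\begin{equation}\label{hyp}
n\ge5\text{ prime},\qquad 2\le k\le n-2,\qquad q>2(\kappa n)^4,\quad\text{where }\kappa=\min\{k,n-k\}.
\end{equation}
Fix $\F_q$-bases of $\C$ and $F$. Let $\Delta_\C(w_1,\dots,w_k)$ be the determinant of the map $\C\to F^k$, $f\mapsto(f(w_1),\dots,f(w_k))$, regarded as a polynomial in the coordinates of the $w_b$.

\begin{theorem}\label{main}
Assume \eqref{hyp}, and let $\C$ be an $\F_q$-linear MRD-code with parameters $(n,n,q;n-k+1)$. Then there are $q$-polynomials $f_1,\dots,f_k$ and $c\in\F_q^*$ such that
\begin{equation}\label{norm}
\Delta_\C(w_1,\dots,w_k)=c\,\N\big(\det(f_a(w_b))_{a,b}\big)
\end{equation}
as polynomials. The code $\C^\flat=\langle f_1,\dots,f_k\rangle_F$ is an MRD-code with the same parameters as $\C$. It is determined by $\C$ up to composition on the left with some $x^{q^i}$. If $k=2$, then $\{(f_1(x),f_2(x))\colon x\in F\}$ is maximum scattered.
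\end{theorem}

We call $\C^\flat$ the \emph{shadow} of $\C$. An $F$-linear code is its own shadow, so for $k=2$ we have a left inverse of Sheekey's construction, defined on all linear MRD-codes.

Call a code \emph{reciprocal} if it is a direct sum of spaces, involving pairwise different monomials, each of the form
\[
Fx^{q^j}\qquad\text{or}\qquad\{ax^{q^j}+(\theta ax)^{q^{-j}}\colon a\in F\}\quad(j\neq0,\ \theta\in F^*).
\]

\begin{theorem}\label{class}
Let $\C$ be as in Theorem \ref{main}. Then $\Aut(\C)$ has an abelian normal subgroup of index dividing $n^2$; in particular it is solvable. If
\begin{equation}\label{many}
|\Aut(\C)|>n^2\,64^{n-1}(q-1)^2,
\end{equation}
then $\C$ is equivalent to an $F$-linear code, to a generalized twisted Gabidulin code, or to a reciprocal code.
\end{theorem}

The factor $(q-1)^2$ accounts for the scalars. Codes of all three types have at least $(q^n-1)(q-1)$ automorphisms, so they satisfy \eqref{many}. All the published examples of prime size that we know are of the first two types. The third type is needed for every $k$ in \eqref{hyp}: in Section \ref{new} we construct reciprocal MRD-codes that are not of the other two types.

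The method also applies to infinite fields. MRD-codes of $n\times n$ matrices with every minimum distance exist over any field having a cyclic extension of degree $n$ \cite{Gu}; see \cite{NeZ} for a survey of the existence problem. An arbitrary extension of degree $n$ gives minimum distance $n$. It does not suffice in general.

\begin{theorem}\label{fields}
For every $n\ge5$ there is a field $K$, of any prescribed characteristic, with a separable extension of degree $n$ and with the following property. For $2\le k\le n-2$, every $kn$-dimensional space of $n\times n$ matrices over $K$ contains a nonzero matrix of rank at most $n-k$.
\end{theorem}

We do not obtain a complete classification. The $F$-linear codes and the reciprocal codes are not listed, and for codes violating \eqref{many} we prove only Theorem \ref{main} and the first assertion of Theorem \ref{class}.

Splitting a determinant by counting rational points is the strategy of \cite{Me}. The new step is Theorem \ref{dec}, which has no counterpart for $k=1$. It is related to the familiar fact that a determinantal representation produces extra divisor classes on a hypersurface \cite{Be}.

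\section{$\Delta_\C$ is the norm of a decomposable form}

Let $K$ be a field with algebraic closure $\overline K$. Let $V$ and $V'$ be $K$-spaces of dimension $n$, and let $\C\subseteq\Hom_K(V,V')$ have dimension $kn$. The MRD property and the polynomial $\Delta_\C$ on $V^k$ are defined as above.

A polynomial on $V^k$ has \emph{weight} $e$ if it is multiplied by $(\det g)^e$ when $(w_1,\dots,w_k)$ is transformed by $g\in\mathrm{GL}_k$. Equivalently, it is a section of $\cO(e)$ on the Grassmannian $G$ of $k$-subspaces of $V$. The polynomial $\Delta_\C$ has weight $n$, and $\C$ is an MRD-code if and only if $\Delta_\C$ has no zero in $G(K)$.

As $\mathrm{GL}_k$ is connected, every factor of $\Delta_\C$ has a weight. The polynomials of weight one are the alternating $k$-forms. Such a form is \emph{decomposable} if it equals $l_1\wedge\dots\wedge l_k$ for some linear forms $l_a$.

\subsection{Factors of weight one}
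In this subsection $K=\overline K$ and $2\le k\le n-2$. Let $W_0\subset W_1$ be subspaces of $V$ of dimensions $k-2$ and $k+2$. A $k$-form $\omega$ induces, up to a scalar, the alternating form $\omega(w_1,\dots,w_{k-2},\cdot,\cdot)$ on $W_1/W_0$, where the $w_b$ are a basis of $W_0$. The next lemma is known (compare \cite{KPRS}); we include a proof.

\begin{lemma}\label{three}
If $\omega\ne0$ is not decomposable, then the induced form on $W_1/W_0$ is nondegenerate for a general flag $W_0\subset W_1$.
\end{lemma}
\begin{proof}
The condition is open. Suppose it never holds. Then in every basis of $V$ the coordinates of $\omega$ satisfy the relations
\[
\omega_{Jab}\,\omega_{Jcd}=\omega_{Jac}\,\omega_{Jbd}-\omega_{Jad}\,\omega_{Jbc},\qquad |J|=k-2.
\]
Choose a basis in which no coordinate vanishes, and put $I_0=\{1,\dots,k\}$. There is a decomposable $\omega'$ with $\omega'_I=\omega_I$ whenever $|I\setminus I_0|\le1$, and it satisfies the same relations. If $|I\setminus I_0|\ge2$, take distinct $a,b\in I\setminus I_0$, distinct $c,d\in I_0\setminus I$, and $J=I\setminus\{a,b\}$. The relation expresses $\omega_I$ through coordinates whose index sets are closer to $I_0$. By induction $\omega=\omega'$, a contradiction.
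\end{proof}

\begin{theorem}\label{dec}
If $\Delta_\C=\omega_1\cdots\omega_n$ with nonzero $k$-forms $\omega_i$, then at least one $\omega_i$ is decomposable.
\end{theorem}
\begin{proof}
Suppose not. By Lemma \ref{three} there is a flag $W_0\subset W_1$ for which all the induced forms are nondegenerate. The variety
\[
Q=\{W\in G\colon W_0\subset W\subset W_1\}
\]
is a Klein quadric, and each $H_i=Q\cap\{\omega_i=0\}$ is a smooth quadric threefold.

Let $\mathcal S$ be the tautological bundle of rank $k$ on $Q$. Restriction of codewords to $W$ is a map of bundles of rank $kn$ with determinant $\Delta_\C|_Q\ne0$. So there is an exact sequence
\begin{equation}\label{seq}
0\to\C\otimes\cO_Q\to\mathcal S^*\otimes V'\to\mathcal M\to0.
\end{equation}
The sheaf $\mathcal M$ is annihilated by the product of the ideals of the $H_i$. Hence it has a finite filtration in which each quotient is a coherent sheaf on some $H_i$.

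For a plane $\Pi\subset Q$ and a coherent sheaf $\mathcal F$ on $Q$, put
\[
\chi_\Pi(\mathcal F)=\sum_j(-1)^j\chi\big(\mathcal Tor_j^{\cO_Q}(\mathcal F,\cO_\Pi)\big).
\]
This is additive on exact sequences. We claim that $\chi_\Pi(\mathcal M)$ does not depend on $\Pi$.

It is enough to prove this for a coherent sheaf $\mathcal F$ on $H=H_i$. Since $H$ is smooth, $\mathcal F$ has a finite resolution by vector bundles on $H$, so we may assume that $\mathcal F$ is such a bundle. A smooth quadric threefold contains no plane. Thus $\ell=\Pi\cap H$ is a line, and the equation of $H$ is not a zero divisor on $\Pi$. It follows that
\[
\chi_\Pi(\mathcal F)=\chi(\mathcal F|_\ell)=\operatorname{rk}\mathcal F+\deg\mathcal F|_\ell.
\]
The Picard group of $H$ is generated by $\cO(1)$, so the last degree is the same for all lines. This proves the claim.

Now we use \eqref{seq} on the two families of planes of $Q$.
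\begin{itemize}
\item Let $\Pi$ consist of the $W\in Q$ containing a fixed $(k-1)$-space. On $\Pi$, the bundle $\mathcal S^*$ is an extension of $\cO^{k-1}$ by $\cO(1)$, so its Euler characteristic is $k+2$. Hence $\chi_\Pi(\mathcal M)=n(k+2)-kn=2n$.
\item Let $\Pi$ consist of the $W\in Q$ contained in a fixed $(k+1)$-space. On $\Pi$, the bundle $\mathcal S^*$ is the quotient of $\cO^{k+1}$ by $\cO(-1)$, so its Euler characteristic is $k+1$. Hence $\chi_\Pi(\mathcal M)=n$.
\end{itemize}
This contradicts the claim.
\end{proof}

\subsection{Finite fields}
We use the following explicit form of the Lang--Weil theorem.

\begin{result}[{\cite[Theorem 5.4]{CM}}]\label{LW}
An absolutely irreducible polynomial over $\F_q$ of degree $\delta$ has a zero with coordinates in $\F_q$ if $q>2\delta^4$.
\end{result}

\begin{proof}[Proof of Theorem \ref{main}]
First, $\Delta_\C$ is irreducible over $\F_q$. Otherwise it has a factor over $\F_q$ of weight $e$, with $1\le e\le n/2$. The Grassmannian contains linear spaces of dimensions $n-k$ and $k$ defined over $\F_q$: take the $k$-spaces through a fixed $(k-1)$-space, or those inside a fixed $(k+1)$-space. On the larger of the two, the factor is a form of degree $e$ in more than $n/2$ variables. By the Chevalley--Warning theorem it has a rational zero, which is impossible.

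Next, $\Delta_\C$ is not absolutely irreducible. Suppose it is, and consider a standard affine chart of $G$. The complement of the chart is an irreducible divisor with rational points, so it is not the zero locus of $\Delta_\C$. Hence $\Delta_\C$ restricts to an absolutely irreducible polynomial on the chart. Its degree is at most $\kappa n$, because the Pl\"ucker coordinates are minors of order at most $\kappa$. Result \ref{LW} gives a rational zero, again impossible.

Thus $\Delta_\C$ is, up to a constant, the product of $s>1$ conjugate and pairwise nonproportional absolutely irreducible polynomials. They have the same weight, so $s$ divides $n$. As $n$ is prime, $s=n$, and the factors are the conjugates of a $k$-form $\omega$ defined over $F$.

By Theorem \ref{dec} one factor is decomposable, hence so is $\omega$. The span of its linear factors is determined by $\omega$ and is therefore defined over $F$. A linear form on $V=F$ with coefficients in $F$ is a $q$-polynomial. So $\omega=\det(f_a(w_b))$ for some $q$-polynomials $f_a$, which is \eqref{norm}.

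If a nontrivial $F$-linear combination of the $f_a$ vanished on a $k$-subspace $W$, then $\omega$ and $\Delta_\C$ would vanish at $W$. Hence $\C^\flat$ is an MRD-code. Uniqueness follows from unique factorization, since the conjugates of $\omega$ correspond to the codes $x^{q^i}\circ\C^\flat$. For $k=2$, the nonvanishing of $\omega$ on independent pairs is the last assertion.
\end{proof}

For $n=5$ and $q>20000$, the classification of Longobardi and Pepe \cite{LoPe} shows that the linear set attached to any $\F_q$-linear MRD-code with parameters $(5,5,q;4)$ is of pseudoregulus or Lunardon--Polverino type.

\subsection{Fields without MRD-codes}
Choose coordinates on $V\otimes\overline K$ and write a $k$-tuple of vectors as a $k\times n$ matrix with columns $v_j$. For a $k$-set $S$ of indices let $p_S=\det(v_j)_{j\in S}$. These polynomials are irreducible, and the diagonal torus acts on them by distinct characters. Since the torus is connected, it fixes each factor of an eigenvector up to scalars. This gives the following.

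\begin{lemma}\label{torus}
If $\Delta_\C\neq0$ is homogeneous in each $v_j$, then each of its factors of weight one is a scalar multiple of some $p_S$.\qed
\end{lemma}

\begin{proof}[Proof of Theorem \ref{fields}]
Let $\Gamma$ be the universal Frattini cover of the alternating group $A_n$. It is a projective profinite group with an epimorphism onto $A_n$ whose kernel $\Phi$ lies in the Frattini subgroup \cite[Section 22.6]{FJ}. By a theorem of Lubotzky and van den Dries \cite[Corollary 23.1.2]{FJ}, in every characteristic there is a perfect field $K$ with absolute Galois group $\Gamma$ over which every geometrically irreducible variety has a rational point. The action of $A_n$ on $n$ points gives an extension of $K$ of degree $n$.

If $\Lambda$ is a proper open normal subgroup of $\Gamma$, then $\Lambda\Phi\ne\Gamma$, so $\Lambda\subseteq\Phi$ because $A_n$ is simple. Thus every nontrivial finite quotient of $\Gamma$ maps onto $A_n$. Consequently a nontrivial orbit of $\Gamma$ has at least $n$ points, and on an orbit with $n$ points $\Gamma$ acts as $A_n$.

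Let $\C$ be an MRD-code over $K$ with $2\le k\le n-2$. No geometric component of $\Delta_\C=0$ is fixed by $\Gamma$, since it would have a rational point. So $\Delta_\C$ is the product of $n$ conjugate $k$-forms, one of which is defined over an extension $L$ of degree $n$. By Theorem \ref{dec} it is $l_1\wedge\dots\wedge l_k$ with $l_a\in\Hom_K(V,L)$. As in the previous proof, $\D=\langle l_1,\dots,l_k\rangle_L$ is an MRD-code.

The transposed code $\D^T\subseteq\Hom_K(L^*,V^*)$, where $*$ denotes the $K$-dual, is also an MRD-code. So $\Delta_{\D^T}$ is also the product of $n$ conjugate $k$-forms. Use on $L^*\otimes\overline K$ the coordinates indexed by the $n$ embeddings of $L$. Since $\D$ is $L$-linear, $\D^T\otimes\overline K$ is stable under composition with all diagonal matrices, so $\Delta_{\D^T}$ is homogeneous in each $v_j$. By Lemma \ref{torus} its factors are $n$ of the $p_S$, and the corresponding sets $S$ form an orbit of $A_n$. But $A_n$ is transitive on the $\binom nk>n$ subsets of size $k$, a contradiction.
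\end{proof}

\section{The equivalence issue}

Throughout this section \eqref{hyp} holds and $\C$ is an MRD-code of dimension $kn$.

\subsection{Preliminary results}
The \emph{Dickson matrix} of $f=\sum a_ix^{q^i}$ has entry $a_{j-i}^{q^i}$ in position $(i,j)$, with indices in $\Z/n$. It is the matrix of $f$ in the coordinates $(x^{q^j})_j$. Let $\widetilde\C$ be the $F$-span of the Dickson matrices of $\C$. It is stable under the semilinear map $\sigma\colon(X_{ij})\mapsto(X_{i-1,j-1}^q)$, and $\C$ is its set of fixed points.

\begin{proposition}\label{aut}
Up to equivalence, $\Aut(\C)$ has a normal subgroup of index dividing $n^2$ which contains the scalars and consists of maps $f(x)\mapsto\alpha f(\beta x)$ with $\alpha,\beta\in F^*$.
\end{proposition}
\begin{proof}
Let $(A,B)\in\Aut(\C)$. Then $B$ preserves $\Delta_\C$ up to a scalar, so it permutes the $n$ distinct codes $x^{q^i}\circ\C^\flat$. Thus $\C^\flat\circ B=x^{q^t}\circ\C^\flat$ for a unique $t\in\Z/n$, and $(A,B)\mapsto t$ is a homomorphism. On its kernel, $B$ belongs to the algebra $R=\{B\colon\C^\flat\circ B\subseteq\C^\flat\}$.

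The algebra $R$ is a field (see also \cite{LTZ2}). Indeed, suppose that $B\in R$ has rank $\rho$ with $0<\rho<n$. By the MRD property, $\C^\flat\circ B$ has dimension $n\min\{k,\rho\}$. The codewords vanishing on $\ker B$ form a space of dimension $n\max\{0,k-n+\rho\}$, which is smaller, a contradiction. So $R$ is a finite division ring. Since $n$ is prime, $R$ is $\F_q$ or a field of order $q^n$. In both cases it is conjugate to a subfield of $\{x\mapsto\beta x\colon\beta\in F\}$.

The same argument for the adjoint code deals with $A$. The intersection of the two kernels is the required subgroup.
\end{proof}

\begin{lemma}\label{link}
Let $S\subset\Z/n$ have $k-1$ elements, let $\delta\neq\delta'$ lie outside $S$, and let $\eta\neq0$ and $h\not\equiv0\pmod n$. If
\[
\C=\bigoplus_{\gamma\in S}Fx^{q^\gamma}\oplus\{ax^{q^\delta}+\eta a^{q^h}x^{q^{\delta'}}\colon a\in F\},
\]
then $\C$ is equivalent to a generalized twisted Gabidulin code.
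\end{lemma}
\begin{proof}
Put $S_1=S\cup\{\delta\}$ and $S_2=S\cup\{\delta'\}$. In the coordinates $(x^{q^j})_j$, the polynomial $\Delta_\C$ is, up to a constant, the determinant of the $n$ vector equations
\[
\sum_{\gamma\in S}c_{i\gamma}v_{i+\gamma}+a_iv_{i+\delta}+\eta^{q^i}a_{i+h}v_{i+\delta'}=0,\qquad i\in\Z/n,
\]
in the unknowns $c_{i\gamma}$ and $a_i$. In the Laplace expansion along these $n$ blocks, block $i$ must use all the $c_{i\gamma}$ and one of $a_i$, $a_{i+h}$. Since $h$ generates $\Z/n$, either all blocks use the first or all use the second. Hence, up to a constant,
\begin{equation}\label{two}
\Delta_\C=\prod_ip_{S_1+i}\pm\N(\eta)\prod_ip_{S_2+i}.
\end{equation}
By Theorem \ref{main} and Lemma \ref{torus}, $\Delta_\C$ is a constant times a product of some $p_D$.

The average of $|(S_1+i)\cap S_2|$ over $i$ is $k^2/n$, and this is less than $k-1$ by \eqref{hyp}. So there is a translate $I$ of $S_1$ with $|I\cap J|\le k-2$, where $J=S_2$.

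We construct a point at which only $p_I$ and $p_J$ vanish. Pick $i\in I\setminus J$ and $j\in J\setminus I$, and take the $v_m$ with $m\ne i,j$ in general position. The vectors indexed by $I\setminus\{i\}$ and by $J\setminus\{j\}$ span two distinct hyperplanes. Take $v_i$ general in the first and $v_j$ general in the second. If $D\neq I,J$ contains at most one of $i,j$, then $p_D\ne0$ by general position. If $D$ contains both, work modulo the other $k-2$ vectors indexed by $D$. The two hyperplanes have nonzero images in the quotient plane, and these images are not one and the same line. So again $p_D\ne0$.

By \eqref{two}, $\Delta_\C$ vanishes at this point, so $p_I$ or $p_J$ divides $\Delta_\C$. It then divides both products in \eqref{two}. Therefore $S_2=S_1+s$ for some $s\ne0$.

Now $\delta$ is the only element of $S_1$ outside $S_1+s$, and $s$ generates $\Z/n$. This forces $S_1=\{\delta,\delta+s,\dots,\delta+(k-1)s\}$ and $\delta'=\delta+ks$. Composing on the right with $x^{q^{-\delta}}$ gives the assertion.
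\end{proof}

We also need the classical independence of cyclotomic units.

\begin{result}[{\cite[Section 8.1]{Wa}}]\label{cyc}
Let $\zeta\in\mathbb C$ be a primitive root of unity of odd prime order $n$. The numbers $1-\zeta^u$, $1\le u\le(n-1)/2$, are multiplicatively independent modulo roots of unity.
\end{result}

\subsection{Codes with many automorphisms}

\begin{proof}[Proof of Theorem \ref{class}]
The first assertion follows from Proposition \ref{aut}. Assume \eqref{many}. Modulo scalars, the subgroup in Proposition \ref{aut} lies in $M\times M$, where $M=F^*/\F_q^*$ is cyclic, and it has more than $64^{n-1}$ elements. So it contains an element $(\alpha,\beta)$ whose order in $M\times M$ exceeds $8^{n-1}$.

This automorphism multiplies the entry $(i,j)$ of a Dickson matrix by $\alpha^{q^i}\beta^{q^j}$. Call two distinct positions \emph{tied} if they have the same multiplier. The positions fall into classes, which are permuted by the shift $(i,j)\mapsto(i+1,j+1)$, and $\widetilde\C$ is the direct sum of its parts supported on the classes.

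Write $M$ additively and let $\zeta$ act on it as the $q$-th power. This makes $M$ a $\Z[\zeta]$-module, because norms are trivial in $M$. A tie between $(i,j)$ and $(i',j')$ gives the relation
\[
(\zeta^i-\zeta^{i'})\alpha+(\zeta^j-\zeta^{j'})\beta=0.
\]
The determinant of the coefficients of two such relations annihilates $\alpha$ and $\beta$. So does its norm, which is an integer of absolute value at most $8^{n-1}$. The determinant must therefore vanish: \emph{all ties have proportional coefficient vectors}.

Suppose that there is no tie, or that some tie has $i=i'$. Then every class lies in a row. So $\widetilde\C$ is stable under left multiplication by diagonal matrices, and $\C$ is $F$-linear. Similarly, if some tie has $j=j'$, then the adjoint of $\C$ is $F$-linear.

In the remaining case, every tie has $u=i'-i\ne0$ and $v=j'-j\ne0$, and
\[
\varepsilon=\zeta^{j-i}\,\frac{1-\zeta^v}{1-\zeta^u}
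\]
is the same for all ties. By Result \ref{cyc}, $\varepsilon$ is a root of unity if and only if $v=\pm u$. Recall that $1-\zeta^{-u}=-\zeta^{-u}(1-\zeta^u)$ and that $-1$ is not a power of $\zeta$. We distinguish three cases.

\smallskip\noindent\underline{Case 1:} $\varepsilon=\zeta^\delta$. Every tie has $v=u$ and $j-i=\delta$, so all ties lie in one diagonal. Thus $\C$ is the sum of some spaces $Fx^{q^\gamma}$ and of a subspace of $Fx^{q^\delta}$. Since $n$ divides $\dim\C$, this subspace is zero or everything. So $\C$ is $F$-linear.

\smallskip\noindent\underline{Case 2:} $\varepsilon=-\zeta^t$. Every tie has $v=-u$ and $j-i'=t$, hence also $j'-i=t$. After composing on the right with $x^{q^{-t}}$ we may assume $t=0$. Then each class is a single position or a pair $\{(i,j),(j,i)\}$. Group the classes into orbits under the shift and take the fixed points of $\sigma$. This exhibits $\C$ as a reciprocal code.

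\smallskip\noindent\underline{Case 3:} $\varepsilon$ is not a root of unity. By Result \ref{cyc}, $\varepsilon$ determines $u$ and $v$ up to sign. Changing only one sign would multiply $\varepsilon$ by the negative of a power of $\zeta$. So, after ordering each tie suitably, $u$, $v$ and $\delta=j-i$ are the same for all ties.

Put $\delta'=\delta+v-u\ne\delta$. The classes with more than one element are exactly the pairs $\{(i,i+\delta),(i+u,i+u+\delta')\}$. The part of $\widetilde\C$ on such a pair has dimension $0$, $1$ or $2$, independently of $i$. If it is spanned by matrix units, then $\C$ is a sum of spaces $Fx^{q^\gamma}$ and is $F$-linear. Otherwise $\C$ has the form in Lemma \ref{link} with $h=-u$.
\end{proof}

\begin{corollary}\label{ktwo}
Let $n\ge5$ be prime and $q>32n^4$. An $\F_q$-linear MRD-code with parameters $(n,n,q;n-1)$ that satisfies \eqref{many} is equivalent to $\C_f$ for a scattered $f$, to a generalized twisted Gabidulin code, or to a code
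\[
\{ax^{q^i}+(\theta ax)^{q^{-i}}+bx^{q^j}+(\theta'bx)^{q^{-j}}\colon a,b\in F\}.
\]
\end{corollary}
\begin{proof}
An $F$-linear MRD-code with $k=2$ is equivalent to some $\C_f$ by \cite[Section 6]{CMPZ}. A reciprocal code with $k=2$ has two summands. If both are monomial, it is $F$-linear. If exactly one is monomial, Lemma \ref{link} applies.
\end{proof}

\section{New MRD-codes}\label{new}

In this section $n\ge5$ and $q>2$ are arbitrary. For $\eta\in F^*$ put $\eta_0=1$ and $\eta_j=\eta^{1+q+\dots+q^{j-1}}$. For $2\le k<n/2$ define the reciprocal code
\[
\mathcal R_k(\eta)=\Big\{\sum_{j=1}^k\big(a_jx^{q^j}-(\eta_ja_jx)^{q^{-j}}\big)\colon a_1,\dots,a_k\in F\Big\}.
\]
For $\eta=1$ this is a space of alternating forms of the kind studied by Delsarte and Goethals \cite{DG}. Twisting by an element with a prescribed norm is the idea behind the codes of \cite{Sh}. The quadratic form used below is a variant of the pairing between the kernels of an additive polynomial and of its adjoint; see \cite{Po}.

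\begin{theorem}\label{rk}
If $\N(\eta)\ne1$, then $\mathcal R_k(\eta)$ is an MRD-code with parameters $(n,n,q;n-k+1)$. Neither it nor its Delsarte dual is equivalent to an $F$-linear code, to a generalized twisted Gabidulin code, or to a code of \cite{TZ}.
\end{theorem}
\begin{proof}
Let $f$ be a nonzero codeword and let $r\le k$ be the largest index with $a_r\ne0$. Suppose that $f$ vanishes at $\F_q$-independent elements $w_1,\dots,w_k$.

Put $\tau(y)=(\eta y)^{q^{-1}}$, so that $\tau^j(y)=(\eta_jy)^{q^{-j}}$. Then
\[
xf(x)=\sum_{j=1}^r(1-\tau^j)\big(a_jx^{1+q^j}\big)=(1-\tau)B(x),
\]
where
\[
B(x)=\sum_{j=1}^r\sum_{i=0}^{j-1}(\eta_ia_j)^{q^{-i}}x^{q^{-i}}x^{q^{j-i}}.
\]
A nonzero fixed point of $\tau$ would give $\N(\eta)=1$. So $1-\tau$ is injective, and $B$ vanishes on $\ker f$.

Consider the linear forms $X_i=\sum_bw_b^{q^i}t_b$ in the variables $t_1,\dots,t_k$. Any $k$ consecutive ones are independent, by the Moore determinant. The quadratic form
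\[
\sum_{j=1}^r\sum_{i=0}^{j-1}(\eta_ia_j)^{q^{-i}}X_{-i}X_{j-i}
\]
vanishes on $\F_q^k$, hence is zero. Modulo the $r-1$ forms $X_0,X_{-1},\dots,X_{-(r-2)}$, it equals a nonzero multiple of $X_{-(r-1)}X_1$. Each of these two factors completes the $r-1$ forms to $r\le k$ consecutive ones, so neither lies in their span. This is a contradiction, and $\mathcal R_k(\eta)$ is an MRD-code.

For the second assertion, consider whether the span of a code over $\overline{\F}_q$ contains a matrix of rank one. This property is invariant under equivalence. It holds for every code containing a space $Fg$ with $g\neq0$: take a single row of the Dickson matrix of $g$. In the range $2\le k\le n-2$, the codes in the three listed classes and their duals all contain such a space.

On the other hand, every matrix $X$ in the span of the Dickson matrices of $\mathcal R_k(\eta)$ has zero diagonal, and $X_{ij}\ne0$ if and only if $X_{ji}\ne0$. If $X=(y_iz_j)$ and $X_{ij}\neq0$, then $y_iz_j\ne0$ and $y_jz_i\ne0$, so $X_{ii}\ne0$. Hence no $X$ has rank one. Equivalent codes have equivalent duals, and the assertion follows.
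\end{proof}

The Delsarte dual of $\mathcal R_k(\eta)$ is reciprocal, and it is an MRD-code of dimension $(n-k)n$ \cite{Del}. So for odd $n$ the third type in Theorem \ref{class} contains new codes for every $k$ with $2\le k\le n-2$. We do not know whether, under \eqref{hyp}, every $\F_q$-linear MRD-code satisfies \eqref{many}.

\begin{thebibliography}{99}
\bibitem{BZZ} D. Bartoli, C. Zanella, F. Zullo, A new family of maximum scattered linear sets in $\PG(1,q^6)$, arXiv:1910.02278.
\bibitem{Be} A. Beauville, Determinantal hypersurfaces, Michigan Math. J. 48 (2000).
\bibitem{BL} A. Blokhuis, M. Lavrauw, Scattered spaces with respect to a spread in $\PG(n,q)$, Geom. Dedicata 81 (2000).
\bibitem{CM} A. Cafure, G. Matera, Improved explicit estimates on the number of solutions of equations over a finite field, Finite Fields Appl. 12 (2006).
\bibitem{CMPZ} B. Csajb\'ok, G. Marino, O. Polverino, C. Zanella, A new family of MRD-codes, Linear Algebra Appl. 548 (2018).
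\bibitem{CZ} B. Csajb\'ok, C. Zanella, Maximum scattered $\F_q$-linear sets of $\PG(1,q^4)$, Discrete Math. 341 (2018).
\bibitem{Del} P. Delsarte, Bilinear forms over a finite field, with applications to coding theory, J. Combin. Theory Ser. A 25 (1978).
\bibitem{DG} P. Delsarte, J.-M. Goethals, Alternating bilinear forms over $GF(q)$, J. Combin. Theory Ser. A 19 (1975).
\bibitem{FJ} M. D. Fried, M. Jarden, Field Arithmetic, 3rd ed., Springer, 2008.
\bibitem{GGLT} A. Giannoni, G. G. Grimaldi, G. Longobardi, M. Timpanella, Generalizing a family of scattered quadrinomials in $\F_{q^{2t}}[X]$, arXiv:2601.09415.
\bibitem{Gu} R. M. Guralnick, Invertible preservers and algebraic groups, Linear Algebra Appl. 212/213 (1994).
\bibitem{KPRS} A. Kasman, K. Pedings, A. Reiszl, T. Shiota, Universality of rank 6 Pl\"ucker relations and Grassmann cone preserving maps, Proc. Amer. Math. Soc. 136 (2008).
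\bibitem{LLZ} S. Lia, G. Longobardi, C. Zanella, Towards the classification of maximum scattered linear sets of $\PG(1,q^5)$, arXiv:2507.23409.
\bibitem{LoPe} G. Longobardi, V. Pepe, The classification of maximum scattered linear sets of $\PG(1,q^5)$, arXiv:2609.35617.
\bibitem{LP} G. Lunardon, O. Polverino, Blocking sets and derivable partial spreads, J. Algebraic Combin. 14 (2001).
\bibitem{LTZ} G. Lunardon, R. Trombetti, Y. Zhou, Generalized twisted Gabidulin codes, J. Combin. Theory Ser. A 159 (2018).
\bibitem{LTZ2} G. Lunardon, R. Trombetti, Y. Zhou, On kernels and nuclei of rank metric codes, J. Algebraic Combin. 46 (2017).
\bibitem{Me} G. Menichetti, $n$-dimensional algebras over a field with a cyclic extension of degree $n$, Geom. Dedicata 63 (1996).
\bibitem{NaZ} G. P. Nagy, Y. Zhou, Semifields in prime dimensions and counterexamples to Kaplansky's conjecture, arXiv:2609.32651.
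\bibitem{NeZ} A. Neri, F. Zullo, Rank-metric codes over arbitrary fields: bounds and constructions, arXiv:2601.15464.
\bibitem{Po} B. Poonen, Fractional power series and pairings on Drinfeld modules, J. Amer. Math. Soc. 9 (1996).
\bibitem{Sh} J. Sheekey, A new family of linear maximum rank distance codes, Adv. Math. Commun. 10 (2016).
\bibitem{TZ} R. Trombetti, Y. Zhou, A new family of MRD codes in $\F_q^{2n\times2n}$ with right and middle nuclei $\F_{q^n}$, IEEE Trans. Inform. Theory 65 (2019).
\bibitem{Wa} L. C. Washington, Introduction to Cyclotomic Fields, 2nd ed., Springer, 1997.
\end{thebibliography}

\end{document}
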